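\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M_g}
\newcommand{\cj}{\mathcal J}
\newcommand{\e}{\mathbf e}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\title{An elementary proof of the determinant formula\\ for theta line bundles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Abstract: \emph{We give a short proof of the theorems of Kouvidakis on the determinant of the direct image of a symmetric line bundle on a complex abelian fibration. Its ingredients are Poisson summation, the sum of consecutive squares and the Euclidean algorithm.}

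\section{Introduction.}

Consider a fibration $f:X\to B$ of $g$-dimensional abelian varieties over a complex analytic space, with zero section $s$. Fix a symmetric line bundle $\cl$ on $X$ and a trivialization of $s^*\cl$. We assume that $\cl$ polarizes the fibers with type $D=\mathrm{diag}(d_1,\dots,d_g)$, where $d_1|\cdots|d_g$. In additive notation for $\mathrm{Pic}\,B$, put
\[
d:=d_1\cdots d_g,\qquad \Delta(\cl):=2\det f_*\cl+d\,s^*\omega_{X/B}.
\]
For abelian schemes, Faltings and Chai \cite[Ch.~I, Theorem 5.1]{FC} showed that $4d^3\Delta(\cl)=0$; for the case $d=1$ see also Moret-Bailly \cite{MB}. Call $D$ \emph{exceptional} if $3\mid d_g$ and $3\nmid d_{g-1}$, where $d_0:=1$. Our purpose is to give a simple proof of the following two results of Kouvidakis \cite{K}.

\begin{theor}\label{A}
If $D$ is not exceptional, then
\[ 8\det f_*\cl=-4d\,s^*\omega_{X/B}. \]
If $D$ is exceptional, then
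\[ 24\det f_*\cl=-12d\,s^*\omega_{X/B}. \]
\end{theor}

\begin{theor}\label{B}
Suppose in addition that $g\ge3$ and that $\cl$ is totally symmetric, so that on each fiber it has a symmetric square root. If $D$ is not exceptional, then
\[ \det f_*\cl=-\tfrac d2\,s^*\omega_{X/B}. \]
If $D$ is exceptional, this equality holds after multiplication by $3$.
\end{theor}

The proof in \cite{K} rests on the theta transformation formula for an arbitrary integral symplectic matrix, including the fact that its multiplier is an eighth root of unity, and on Brasch's work on lifting level structures. Theorem \ref{B} requires there, in addition, the signs of the automorphisms of $\Z^g/D\Z^g$. Over quasi-projective bases Theorem \ref{A} also follows by combining Polishchuk's bound for the odd part of $\Delta(\cl)$ \cite[Theorem 0.2]{P} with the relation $12\Delta(\cl)=0$ of Maillot and R\"ossler \cite{MR}. That route uses the Fourier--Mukai transform, the Adams--Riemann--Roch theorem and the theorem of Faltings--Chai. Unlike ours, it gives results in positive characteristic too.

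We use none of these tools. A symplectic base $(\alpha,\beta)$ of the period lattice determines a local generator $\sigma$ of $\Delta(\cl)$. A change of $\beta$ alone acts \emph{diagonally} on the theta functions, and multiplies $\sigma$ by a root of unity given by the sum of a quadratic form over a box (Proposition \ref{shear}). The numbers $4$ and $12$, and the exceptional case, come from the mean and the variance of $d_j$ consecutive integers. Exchanging $\alpha$ with $\beta$ leaves $\sigma^4$ fixed (Proposition \ref{swap}), and no other change of base has to be examined (Lemma \ref{chain}). In Theorem \ref{B} the constant produced by the exchange cancels, so it need not be evaluated.

Testing a transformation law on generators is a classical method, see \cite[Ch.~II, \S5]{M}, and the Poisson summation below is the usual one, which also occurs in \cite{K}. Lemma \ref{chain} is a form of the known generation of the paramodular group by translations and an inversion, which goes back to Kappler \cite{Ka}; compare \cite[proof of Theorem 5.4]{BS}. We include a short proof by transvections.

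We finish with the application to Jacobians. Let $\cm$ be the moduli stack of smooth curves of genus $g\ge 3$, let $\lambda$ be the determinant of its Hodge bundle, and let $\Theta$ be the line bundle of the theta divisor on the degree $g-1$ Jacobian $f_{g-1}:\cj^{g-1}\to\cm$. Restricted to curves without automorphisms, the next statement is Theorem C of \cite{K}.

\begin{theor}\label{C}
For every $n\ge1$ we have $\det f_{g-1\,*}(\Theta^{\otimes n})=\frac12n^g(n-1)\,\lambda$.
\end{theor}

\section{Symplectic bases and theta functions.}

The standard facts recalled in Section \ref{setup} can be found in \cite[Chs.~2, 3 and 8]{LB}. We write $\e(t):=\exp(2\pi it)$, and $S[x]:={}^tx\,S\,x$ for a symmetric matrix $S$. Throughout this section we work over a small connected open set $U\subset B$. There $X=V/\Lambda$, with $V$ a vector bundle and $\Lambda$ a constant local system of lattices. The polarization is an alternating form $E:\Lambda\times\Lambda\to\Z$.

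\subsection{Period matrices - Normalized trivializations.}\label{setup}

A \emph{symplectic base} is a base $(\alpha,\beta)=(\alpha_1,\dots,\alpha_g;\beta_1,\dots,\beta_g)$ of $\Lambda$ with
\[ E(\alpha_j,\alpha_l)=E(\beta_j,\beta_l)=0,\qquad E(\alpha_j,\beta_l)=d_j\delta_{jl}. \]
Let $z=(z_1,\dots,z_g)$ be the coordinates on $V$ with respect to $\alpha$. The coordinate vectors of the $\beta_j$ are the columns of a matrix $\tau D$, where $\tau$ is holomorphic on $U$ and symmetric. The sign of $E$ is chosen so that $\mathrm{Im}\,\tau>0$. (The period matrix $Z$ of \cite{LB} is $D\tau D$.) The form $dz:=dz_1\wedge\dots\wedge dz_g$ generates $s^*\omega_{X/B}$.

Let $\varepsilon$ be a nowhere vanishing section of the pull back of $\cl$ to $V$, equal to the given trivialization along the zero section. We call $\varepsilon$ \emph{normalized} for $(\alpha,\beta)$ if there are $a,b\in\{0,\frac12\}^g$ such that the local sections of $\cl$ are the products $\theta\varepsilon$ with
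\begin{equation}\label{aut}
\theta(z+\alpha_j)=\e(a_j)\,\theta(z),\qquad
\theta(z+\beta_j)=\e\big(b_j-d_jz_j-\tfrac12d_j^2\tau_{jj}\big)\,\theta(z)
\qquad(1\le j\le g).
\end{equation}

\emph{Each symplectic base has exactly one normalized $\varepsilon$.} Existence is the description of $\cl$ by its classical factor of automorphy. Indeed, (\ref{aut}) defines symmetric line bundles $\cl_{a,b}$ with form $E$, trivialized along $s$. The bundle $\cl\otimes\cl_{0,0}^{-1}$ is a $2$-torsion section of the dual fibration, and over $U$ these sections are the $2^{2g}$ bundles $\cl_{a,b}\otimes\cl_{0,0}^{-1}$. For uniqueness, let $h$ be the ratio of two normalized trivializations. Translation by $\Lambda$ changes $h$ at most by a sign, so $h^2$ descends to $X$ and therefore comes from $U$. Since $h=1$ on the zero section, $h=1$.

\subsection{Theta functions - A local generator of $\Delta(\cl)$.}

By the first equation in (\ref{aut}), a section of $f_*\cl$ has a Fourier expansion
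\[ \theta(z)=\sum_{n\in a+\Z^g}c(n)\,\e\big(\tfrac12\tau[n]+n\cdot z\big), \]
where the $c(n)$ are functions on the base. The second equation says that $c(n+Dk)=\e(b\cdot k)\,c(n)$ for $k\in\Z^g$. Hence $f_*\cl$ is freely generated by the $d$ sections $t_n:=\theta_n\varepsilon$, where
\[
\theta_n(z):=\sum_{k\in\Z^g}\e\big(b\cdot k+\tfrac12\tau[n+Dk]+(n+Dk)\cdot z\big)
\]
and $n$ runs through the box $I_a:=a+\prod_j\{0,1,\dots,d_j-1\}$. We order $I_a$ lexicographically and obtain a generator of $\Delta(\cl)$ over $U$:
\[
\sigma=\sigma(\alpha,\beta):=\Big(\bigwedge_{n\in I_a}t_n\Big)^{\otimes2}\otimes(dz)^{\otimes d}.
\]

\subsection{Two changes of base.}

Primes will mark the objects attached to a second symplectic base $(\alpha',\beta')$.

\begin{prop}\label{shear}
If $\alpha'=\alpha$, then $\sigma'=\e(Q)\,\sigma$ with $12Q\in\Z$. If $D$ is not exceptional, then $4Q\in\Z$.
\end{prop}

\begin{proof}
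Each $\beta_j'-\beta_j$ is orthogonal to all the $\alpha_l$, so it is an integral combination of them. Thus $z'=z$ and $\tau'=\tau+S$, where $S$ is symmetric and $SD$ is integral. If we replace $\beta_j$ and $\tau_{jj}$ by $\beta'_j$ and $\tau'_{jj}$ in (\ref{aut}), each side changes at most by a constant sign. So $\varepsilon$ is normalized for the new base too; that is, $\varepsilon'=\varepsilon$ and $a'=a$. The functions $\theta_n'$ and $\theta_n$ now solve the same equations, and both have their Fourier coefficients supported on $n+D\Z^g$. They are therefore proportional, and the coefficient of $\e(n\cdot z)$ shows that $t_n'=\e(\frac12S[n])\,t_n$. Hence
\begin{equation}\label{wedge}
\bigwedge t_n'=\e(Q/2)\bigwedge t_n,\qquad Q:=\sum_{n\in I_a}S[n],
\end{equation}
and $\sigma'=\e(Q)\sigma$.

For $n$ uniformly distributed in $I_a$, the coordinates $n_j$ are independent, with means $\nu_j=a_j+\frac12(d_j-1)\in\frac12\Z$ and variances $\frac1{12}(d_j^2-1)$. It follows that
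\begin{equation}\label{Q}
4Q=d\,S[2\nu]+\frac13\sum_{j=1}^g(d_jS_{jj})\,\frac d{d_j}\,(d_j^2-1).
\end{equation}
The numbers $d\,S[2\nu]$ and $d_jS_{jj}$ are integers, so $12Q\in\Z$. Moreover $3$ divides $\frac d{d_j}(d_j^2-1)$ unless $3\mid d_j$ and $3\nmid d/d_j$, and this can happen only when $j=g$ and $D$ is exceptional.
\end{proof}

\begin{prop}\label{swap}
If $(\alpha',\beta')=(\beta,-\alpha)$, then $\sigma'^{\,4}=\sigma^4$.
\end{prop}

\begin{proof}
Here $z=\tau Dz'$ and $\tau'=-D^{-1}\tau^{-1}D^{-1}$. The equations (\ref{aut}) for $\theta$ are equivalent to the following equations for $\varphi:=\e(\frac12\tau^{-1}[z])\,\theta$:
\[
\varphi(z+\beta_j)=\e(b_j)\,\varphi(z),\qquad
\varphi(z-\alpha_j)=\e\big(a_j-d_jz_j'-\tfrac12d_j^2\tau_{jj}'\big)\,\varphi(z).
\]
Hence $\varepsilon'=\e(-\frac12\tau^{-1}[z])\,\varepsilon$ and $(a',b')=(b,a)$.

We apply Poisson summation to the series $\theta_n$, noting that $-b+\Z^g=b+\Z^g$. By the Gaussian integral
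$\int_{\R^g}\e(\frac12\tau[x]+x\cdot w)\,dx=\det(\tau/i)^{-1/2}\,\e(-\frac12\tau^{-1}[w])$ we get
\begin{align*}
\theta_n(z)
&=\frac1d\sum_{m\in b+\Z^g}\e(n\cdot D^{-1}m)\int_{\R^g}\e\big(\tfrac12\tau[x]+x\cdot(z-D^{-1}m)\big)\,dx\\
&=\frac1d\,\det(\tau/i)^{-1/2}\,\e\big(-\tfrac12\tau^{-1}[z]\big)
\sum_{m\in b+\Z^g}\e(n\cdot D^{-1}m)\,\e\big(\tfrac12\tau'[m]+m\cdot z'\big).
\end{align*}
Replacing $m$ by $m+Dk$ multiplies $\e(n\cdot D^{-1}m)$ by $\e(a\cdot k)$. Collecting the terms modulo $D\Z^g$, we obtain
\begin{equation}\label{fourier}
t_n=\det(\tau D/i)^{-1/2}\sum_{m\in I_b}\Phi_{nm}\,t_m',\qquad
\Phi_{nm}:=d^{-1/2}\,\e(n\cdot D^{-1}m).
\end{equation}
Since $dz=\det(\tau D)\,dz'$, this gives $\sigma=i^{gd}(\det\Phi)^2\,\sigma'$.

The matrix $\Phi$ is unitary, by the orthogonality of the characters of $\Z^g/D\Z^g$. Complex conjugation permutes its rows up to sign: if $-n=n^*+Dk$ with $n^*\in I_a$ and $k\in\Z^g$, then $\overline{\Phi_{nm}}=\e(b\cdot k)\,\Phi_{n^*m}$. Thus $(\det\Phi)^{-1}=\overline{\det\Phi}=\pm\det\Phi$, and $\sigma=\pm i^{gd}\sigma'$.
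\end{proof}

\subsection{Chains of symplectic bases.}

\begin{lem}\label{chain}
Any two symplectic bases are joined by a chain of symplectic bases in which consecutive members have the same $\alpha$ or the same $\beta$.
\end{lem}

\begin{proof}
Fix $(\alpha,\beta)$. Let $\Lambda_\alpha$ and $\Lambda_\beta$ be the spans of its two halves, and put $P_j:=\Z\alpha_j+\Z\beta_j$. Let $G$ be the group generated by the automorphisms of $(\Lambda,E)$ which fix $\alpha$ or fix $\beta$. It suffices to move any other base $(\alpha',\beta')$ to $(\alpha,\beta)$ by $G$. Indeed, if $(\alpha',\beta')=\gamma_1\cdots\gamma_r(\alpha,\beta)$ with each $\gamma_l$ fixing $\alpha$ or $\beta$, then the bases $\gamma_1\cdots\gamma_l(\alpha,\beta)$ form the required chain. We make two observations.

(i) $G$ contains the substitutions $\beta_j\mapsto\beta_j+\alpha_j$ and $\alpha_j\mapsto\alpha_j+\beta_j$. By the Euclidean algorithm, these move the $P_j$-component of any vector into $\Z\alpha_j$, or into $\Z\beta_j$, and leave the other components alone.

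(ii) The form $\langle\,,\rangle:=E/d_1$ is integral, so for $v\in\Lambda$ the transvection $T_v(x):=x+\langle x,v\rangle v$ is an automorphism of $(\Lambda,E)$. It fixes $\alpha$ when $v\in\Lambda_\alpha$. By (i) and the identity $\gamma T_v\gamma^{-1}=T_{\gamma v}$, every $T_v$ lies in $G$. If $\langle x,y\rangle=1$, then $T_{x-y}$ sends $x$ to $y$.

By (i) we may assume that $\alpha_1'\in\Lambda_\beta$. Let $u$ be the $\Lambda_\alpha$-component of $\beta_1'$, and put $w:=u-\beta_1$. Then $\langle\alpha_1',w\rangle=\langle w,\alpha_1\rangle=1$, so by (ii) we may assume that $\alpha_1'=\alpha_1$. The coefficient of $\beta_1$ in $\beta_1'$ is now $1$. Using (i) for $j\ge2$ and a power of $\beta_1\mapsto\beta_1+\alpha_1$, we arrange that $\beta_1'=\beta_1+v$, where $v\in\Lambda_\alpha$ has $\alpha_1$-coefficient $1$. Then $T_v$ fixes $\alpha_1$ and sends $\beta_1'$ to $\beta_1$. After this the other vectors of $(\alpha',\beta')$ form a symplectic base of $P_1^\perp=P_2\oplus\dots\oplus P_g$, and we conclude by induction on $g$.
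\end{proof}

\section{Determinant bundles of fibrations.}

\subsection{Proof of Theorems A and B.}

Let $N=12$ if $D$ is exceptional and $N=4$ otherwise. By Proposition \ref{shear}, two bases with the same $\alpha$ give the same $\sigma^N$. The exchange $(\alpha,\beta)\mapsto(\beta,-\alpha)$ turns two bases with the same $\beta$ into two bases with the same $\alpha$. So, by Proposition \ref{swap}, two bases with the same $\beta$ also give the same $\sigma^N$. By Lemma \ref{chain}, $\sigma^N$ does not depend on the symplectic base at all. These local generators therefore glue to a nowhere vanishing section of $\Delta(\cl)^{\otimes N}$ on $B$. This proves Theorem \ref{A}. \qed

\medskip
Now let $\cl$ be totally symmetric and $g\ge3$. All the $d_j$ are even. On a fiber, the factors in (\ref{aut}) are the squares of those of a symmetric square root of $\cl$, so $a=b=0$ for every symplectic base. Consider the local generator
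\[
\rho(\alpha,\beta):=\Big(\bigwedge_{n\in I_0}t_n\Big)\otimes(dz)^{\otimes d/2}
\]
of $\det f_*\cl+\frac d2s^*\omega_{X/B}$. Let $M=3$ if $D$ is exceptional and $M=1$ otherwise.

For two bases with the same $\alpha$ we have $\rho'=\e(Q/2)\rho$ by (\ref{wedge}). Since $2\nu_j=d_j-1$, formula (\ref{Q}) reads
\[
Q=\sum_j d\,S_{jj}\,\frac{(d_j-1)(2d_j-1)}6+\sum_{j<l}d\,S_{jl}\,\frac{(d_j-1)(d_l-1)}2 .
\]
As $g\ge3$, every $d/d_l$ is divisible by $4$, and hence so is every $d\,S_{jl}$. Thus $3Q$ is an even integer. If $D$ is not exceptional, then $Q=4Q-3Q$ is an integer, necessarily even. In both cases $\rho'^{\,M}=\rho^M$.

By (\ref{fourier}), we have $\rho(\alpha,\beta)=\kappa\,\rho(\beta,-\alpha)$ with $\kappa=i^{gd/2}\det\Phi$. Because $a=b=0$, the constant $\kappa$ is the same for all bases. For two bases with the same $\beta$ it cancels:
\[
\frac{\rho(\alpha',\beta)}{\rho(\alpha,\beta)}=\frac{\rho(\beta,-\alpha')}{\rho(\beta,-\alpha)} .
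\]
The right hand side is an $M$-th root of unity by the previous paragraph. By Lemma \ref{chain} the generators $\rho^M$ glue, and Theorem \ref{B} follows. \qed

\begin{rem}
The trivializations $\sigma^N$ and $\rho^M$ commute with base change. The hypothesis $g\ge3$ served only to make each $d/d_l$ divisible by $4$, so Theorem \ref{B} also holds when $g=2$ and $4\mid d_1$.
\end{rem}

\subsection{Jacobians - Proof of Theorem C.}

We quote two facts about $\cm$ for $g\ge3$. Its Picard group is freely generated by $\lambda$ \cite{AC}. There is a family of smooth curves of genus $g$ over a smooth complete curve $B$ with $\deg\lambda>0$, obtained by cutting the Satake compactification with hyperplanes \cite[Ch.~2]{HM}. It is therefore enough to compare the degrees of the two sides of Theorem \ref{C} on such a $B$.

After a finite covering of $B$ the family has a theta characteristic. Translation by it identifies $\cj^{g-1}$ with the Jacobian fibration $f:X\to B$, for which $s^*\omega_{X/B}=\lambda$, and makes $\Theta$ symmetric. Put $\mu:=s^*\Theta$. Theorem \ref{A}, applied to the bundle $(\Theta\otimes f^*\mu^{-1})^{\otimes n}$ of type $(n,\dots,n)$, gives
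\[
\deg\det f_*(\Theta^{\otimes n})=n^{g+1}\deg\mu-\tfrac12n^g\deg\lambda .
\]
As in the argument of Moret-Bailly reported in \cite{K}, we find the unknown coefficient by taking $n=1$. The canonical section of $\Theta$ is nonzero on every fiber, so it trivializes the line bundle $f_*\Theta$. Hence $\deg\mu=\frac12\deg\lambda$, and the degree above equals $\frac12n^g(n-1)\deg\lambda$. \qed

\end{document}
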